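\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ttheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title[K-stability in complexity one]{A short proof of the K-stability criterion for Fano $T$-varieties of complexity one}
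\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ilten--S\"u{\ss} criterion for equivariant K-stability of Fano varieties with a torus action of complexity one. It rests on one formula for the order of an anticanonical section along an invariant divisor. The existence of K\"ahler--Einstein metrics on their nine Fano threefolds then comes down to triangle inequalities, which we verify by hand.
\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric precisely when it is K-stable \cite{CDS,Tian}, and by Datar and Sz\'ekelyhidi \cite{DS} this may be tested on degenerations that respect a given reductive group of automorphisms. Ilten and S\"u{\ss} \cite{IS} made the test finite for varieties on which a torus $T$ acts with general orbit of codimension one. Their main application is the following.

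\begin{ttheorem}[See Theorem~\ref{thm:threefolds}]
The smooth quadric threefold and the Fano threefolds 2.24*, 2.29, 2.32, 3.10*, 3.19, 3.20, 4.4 and 4.7 carry K\"ahler--Einstein metrics.
\end{ttheorem}

\noindent The numbers are those of \cite{MM}, and a star singles out the member of a family on which a $2$-torus acts.

In this paper we reprove both this theorem and the criterion behind it, using no result of \cite{IS}. The criterion takes the following form. The components of the fiber of the quotient map $X\dashrightarrow\PP^1$ over a point $P$ determine a convex piecewise linear function $\gamma_P$ on the moment polytope. Let $c_P$ be its mean with respect to the Duistermaat--Heckman measure.

\begin{ttheorem}[See Theorem~\ref{thm:criterion}]
A non-toric Fano $T$-variety of complexity one is equivariantly K-stable if and only if its Futaki character vanishes and
\[c_Q<\sum_{P\neq Q}c_P\qquad\text{for all }Q\in\PP^1.\]
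\end{ttheorem}

For the quadric threefold, the non-zero functions are $|u_1|/2$, $|u_2|/2$ and $1/2$. Their means $3/8$, $3/8$, $1/2$ are the sides of a triangle, so the quadric is stable. For the singular quartic del Pezzo surface of \cite{IS} the means are $1/6$, $1/6$, $1/3$. This triangle is flat, and the surface is not stable.

Here is the idea of the proof. Once a suitable coordinate on $\PP^1$ is chosen, any invariant prime divisor is birationally a toric boundary divisor. This gives a formula for the order of a semi-invariant anticanonical section along it. Applied to the divisors on $X$, the formula identifies each weight space of sections with a complete linear system on $\PP^1$. Applied to the special fiber of a degeneration, it shows that the weights of the degeneration on this space form an arithmetic progression. Summing the progressions gives the Donaldson--Futaki invariant.

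The proof in \cite{IS} classifies the polyhedral divisors of all total spaces, computes the special fibers, decides which are normal, and then uses the toric formula for the Futaki invariant. The criterion was later recast in terms of the valuative theory of $\beta$-invariants in \cite[\S1.3]{ACC}. Li and Li \cite{LL} extended it to reductive groups and log terminal varieties, using filtrations and Luna--Vust theory. The closest statement to ours is due to Wang \cite{Wang}, who reduces the problem to a log pair on $\PP^1$ by repeated adjunction and the Abban--Zhuang method. For such a pair, the displayed inequalities are Troyanov's condition \cite{Tro}.

We thus claim novelty only for the proof. It needs no polyhedral divisors, no valuative criterion and no minimal model program, and a convexity estimate replaces the study of non-normal special fibers. Its ingredients are standard: filtrations attached to test configurations come from \cite{WN,BHJ}, and the descriptions of invariant valuations and of sections, which we reprove, go back to \cite{Tim,PS}. As in \cite{IS}, metrics are obtained from stability by \cite{DS}.

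Section~\ref{sec:kstab} fixes the definitions, and Section~\ref{sec:divisors} contains the order formula. The criterion is proved in Section~\ref{sec:tc}, also in the version for K\"ahler--Ricci solitons. Section~\ref{sec:sym} takes further automorphisms into account, and Section~\ref{sec:threefolds} treats the threefolds.

\section{Equivariant K-stability}\label{sec:kstab}

A \emph{Fano variety} is a normal complex projective variety $X$ with log terminal singularities and $-K_X$ ample. Let a torus $T$ act effectively on $X$, and let $M$ and $N$ be its lattices of characters and one-parameter subgroups. The canonical linearization gives a grading
\[R=\bigoplus_k R_k,\qquad R_k=H^0(X,-kK_X)=\bigoplus_{u\in M}R_{k,u}.\]
Throughout, $k$ runs over the multiples of a sufficiently divisible positive integer.

\begin{definition}
A \emph{test configuration} is a flat projective family $\X\to\A^1=\spec\CC[t]$ with a relatively ample $\QQ$-line bundle, a $\CC^*$-action on both lifting the standard one, and an equivariant identification with $(X,-K_X)\times\CC^*$ over $t\neq0$. It is \emph{special} if the fiber $\X_0$ is normal, and a \emph{product} if $\X\cong X\times\A^1$ over $\A^1$. For $G\subset\Aut(X)$, it is \emph{$G$-equivariant} if the action of $G$ extends over $t=0$.
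\end{definition}

Let $\X$ be special and $T$-equivariant. Then $\X$ is normal and $\X_0=\operatorname{div}(t)$ is a prime divisor. So the polarization is $\QQ$-linearly equivalent to $-K_{\X/\A^1}$, which restricts to $-K_{\X_0}$. Regard $s\in R_k$ as a $\CC^*$-invariant rational section of $-kK_{\X/\A^1}$, and let $w(s)$ be its order along $\X_0$. Then
\begin{equation}\label{eq:rees}
H^0(\X,-kK_{\X/\A^1})=\bigoplus_{u\in M,\ a\in\ZZ}t^{-a}\,\{s\in R_{k,u}\mid w(s)\geq a\}.
\end{equation}
Reducing modulo $t$ and using Serre vanishing, we see that the graded pieces $\gr^a_wR_{k,u}$ are the weight spaces of $T\times\CC^*$ on $H^0(\X_0,-kK_{\X_0})$. The usual definition \cite{BWN,DS,IS} therefore reads as follows.

\begin{definition}
For $\xi\in N_\RR$, the \emph{modified Donaldson--Futaki invariant} of $\X$ is
\begin{equation}\label{eq:df}
\DF_\xi(\X)=-\lim_{k\to\infty}\frac{1}{k\dim R_k}\sum_{u,a}a\,e^{\langle u,\xi\rangle/k}\dim\gr^a_wR_{k,u}.
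\end{equation}
Let $G\subset\Aut(X)$ be a reductive group which contains $T$ and fixes $\xi$. We call $(X,\xi)$ \emph{$G$-equivariantly K-stable} if $\DF_\xi\geq0$ on all $G$-equivariant special test configurations, with equality only for products.
\end{definition}

This property is now more often called K-polystability.

\begin{theorem}[\cite{DS}]\label{thm:ds}
If $X$ is smooth and $(X,\xi)$ is $G$-equivariantly K-stable, then $X$ carries a K\"ahler--Ricci soliton. For $\xi=0$ it carries a K\"ahler--Einstein metric.
\end{theorem}

\section{Invariant divisors and anticanonical sections}\label{sec:divisors}

From now on $\dim X=\dim T+1$. Then $X$ has an invariant open subset $U\times T$, with $U$ a smooth curve. Since $X$ is rationally connected \cite{Zhang}, $U$ is open in $\PP^1$. We fix such a subset and view the characters $\chi^u$ as rational functions on $X$.

\subsection{The order formula}
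Let $\theta$ be a non-zero invariant section of $-K_T$. The rational sections of $-kK_X$ of weight $u$ are the expressions $\varphi\chi^u\theta^k$, where $\varphi$ is a rational section of $-kK_{\PP^1}$. In the next lemma, $T$ may be any torus and $k$ any integer.

\begin{lemma}\label{lem:order}
Let $Y$ be a normal $T$-variety which is equivariantly birational to $\PP^1\times T$, and let $D\subset Y$ be an invariant prime divisor. There are $Q\in\PP^1$, $m\in\ZZ_{\geq0}$ and $v\in N$ such that, for all $k$, $u$ and $\varphi\neq0$,
\[\ord_D(\varphi\chi^u\theta^k)=m(\ord_Q\varphi-k)+\langle u,v\rangle+k.\]
\end{lemma}

\begin{proof}
The restriction of $\ord_D$ to $\CC(\PP^1)$ has the form $m\ord_Q$, and $\ord_D\chi^u=\langle u,v\rangle$ defines $v$. Choose a coordinate $z$ on $\PP^1$ vanishing at $Q$.

The elements of $\CC(\PP^1)[M]$ of order at least a given number form a $T$-stable subspace. Hence $\ord_D\sum_uf_u\chi^u=\min_u\ord_D(f_u\chi^u)$. On Laurent polynomials in $z$ and the $\chi^u$, the valuation $\ord_D$ is therefore the monomial valuation with weight $(m,v)$. In other words, $D$ has the same local ring as a boundary divisor of a toric variety with torus $\CC^*\times T$.

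The invariant anticanonical section $z\partial_z\wedge\theta$ vanishes to order one along every toric boundary divisor. Now write $\varphi=f\cdot(z\partial_z)^k$ and note that $\ord_Qf=\ord_Q\varphi-k$.
\end{proof}

\subsection{Weight spaces}
Write $(Q_D,m_D,v_D)$ for the data of an invariant prime divisor $D\subset X$. We call $D$ \emph{horizontal} if $m_D=0$, and otherwise say that it \emph{lies over} $Q_D$. Some divisor lies over each $P\in\PP^1$, or else a function whose only pole is $P$ would be regular on $X$. Put
\[\mu_P=\max_{D\text{ over }P}m_D,\qquad
\gamma_P(u)=\max_{D\text{ over }P}\Big(1-\frac{1+\langle u,v_D\rangle}{m_D}\Big).\]
Only finitely many prime divisors miss $U\times T$, so $\mu_P=1$ and $\gamma_P=0$ for almost all $P$. Set
\[h=2-\sum_P\gamma_P,\qquad
\Box=\{u\in M_\RR\mid h(u)\geq0,\ \langle u,v_D\rangle\geq-1\text{ for horizontal }D\}.\]

A semi-invariant section can have poles only along invariant divisors, and the divisor of $\varphi$ has degree $2k$. So by Lemma~\ref{lem:order}, for $k>0$ we have $R_{k,u}=0$ unless $u\in k\Box$, in which case
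\begin{equation}\label{eq:sections}
R_{k,u}=\{\varphi\chi^u\theta^k\mid\ord_P\varphi\geq k\gamma_P(u/k)\text{ for all }P\}.
\end{equation}
This is a complete linear system on $\PP^1$. Given $Q\in\PP^1$, it has a basis with exactly one element satisfying $\ord_Q\varphi=j$ for each integer $j$ in the range
\begin{equation}\label{eq:range}
\lceil k\gamma_Q(u/k)\rceil\ \leq\ j\ \leq\ 2k-\sum_{P\neq Q}\lceil k\gamma_P(u/k)\rceil.
\end{equation}
In particular $\dim R_{k,u}=kh(u/k)+O(1)$, uniformly in $u$. The polyhedron $\Box$ is bounded because $R$ is finitely generated, and $\int_\Box h\,du>0$ because $-K_X$ is ample.

Fix $\xi\in N_\RR$. We write $\EE$ for the mean with respect to the probability measure on $\Box$ proportional to $e^{\langle u,\xi\rangle}h(u)\,du$, and put
\[c_P=\EE[\gamma_P],\qquad\delta_Q=\sum_{P\neq Q}c_P-c_Q.\]
Up to a non-zero factor, $\EE[u]\in M_\RR$ is the (modified) Futaki character of $X$.

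\section{Test configurations and the stability criterion}\label{sec:tc}

\subsection{The Donaldson--Futaki invariant}
Let $\X$ be a $T$-equivariant special test configuration. Lemma~\ref{lem:order} applies to the divisor $\X_0\subset\X$ and the torus $T\times\CC^*$. Since $t$ has order one, the resulting data have the form $(Q,m,(v,1))$ with $v\in N$. We call $(Q,m,v)$ the \emph{type} of $\X$. If $m=0$, the point $Q$ plays no role.

\begin{proposition}\label{prop:df}
There is a constant $C>0$, depending only on $X$ and $\xi$, such that every $\X$ of type $(Q,m,v)$ satisfies
\[\DF_\xi(\X)=C\Big(\frac m2\,\delta_Q-\langle\EE[u],v\rangle\Big).\]
If $m>0$, then $\X_0$ is toric. If $m=0$, then $\X$ is a product, and every $v\in N$ occurs in this case.
\end{proposition}

\begin{proof}
The number $w(s)$ is the order along $\X_0$ of the section $s\,\partial_t^k=t^{-k}s\,(t\partial_t)^k$ of $-kK_\X$. Thus Lemma~\ref{lem:order} gives
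\[w(\varphi\chi^u\theta^k)=m(\ord_Q\varphi-k)+\langle u,v\rangle.\]
The weights $a$ on $\gr_wR_{k,u}$, with multiplicity, are therefore the numbers $m(j-k)+\langle u,v\rangle$ with $j$ as in \eqref{eq:range}. With $x=u/k$, the sum of this arithmetic progression is
\[k^2h(x)\Big(\frac m2\Big(\gamma_Q(x)-\sum_{P\neq Q}\gamma_P(x)\Big)+\langle x,v\rangle\Big)+O(k),\]
uniformly in $u$. Now \eqref{eq:df} is a limit of Riemann sums, and we get the formula with $C=\int_\Box e^{\langle u,\xi\rangle}h\,du\big/\int_\Box h\,du$.

If $m>0$, the terms of each progression are distinct. The weight spaces of $T\times\CC^*$ on the sections of $-kK_{\X_0}$ then have dimension at most one, so the normal variety $\X_0$ is toric. If $m=0$, then by \eqref{eq:rees} the section ring of $\X$ is $\bigoplus_{k,u}t^{-\langle u,v\rangle}R_{k,u}[t]\cong R[t]$. Conversely, this ring defines a product configuration for every $v\in N$.
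\end{proof}

\subsection{Admissible points}
We call $Q\in\PP^1$ \emph{admissible} if $\mu_P>1$ for at most one $P\neq Q$. Every admissible point comes from a special test configuration, and at the other points the inequality we are after is automatic.

\begin{lemma}\label{lem:exist}
If $Q$ is admissible, there is a $T$-equivariant special test configuration of type $(Q,1,v)$ for some $v$.
\end{lemma}

\begin{proof}
Let $F^jR$ be spanned by the sections $\varphi\chi^u\theta^k\in R$ with $\ord_Q\varphi\geq j$. Taking leading coefficients at $Q$ identifies $\gr_FR$ with the semigroup algebra $\CC[S]$, where $S$ consists of $0$ and the triples $(k,u,j)$ satisfying $u\in k\Box$ and \eqref{eq:range}.

If $\mu_P=1$, then $k\gamma_P(u/k)$ is an integer. So at most one term on each side of \eqref{eq:range} is changed by rounding. As $j$ is an integer, all the rounding may be omitted. Hence $S$ is the set of lattice points of a rational polyhedral cone, and $\CC[S]$ is finitely generated and normal.

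The Rees algebra $\bigoplus_jt^{-j}F^jR$ is then generated by $t$ and finitely many lifts of generators of $\CC[S]$, and it is flat over $\CC[t]$. Its $\proj$ is a $T$-equivariant test configuration with normal fiber $\X_0=\proj\CC[S]$. To find the type, choose $s,s'$ in one weight space such that $z=s/s'$ is a coordinate on $\PP^1$ vanishing at $Q$. Their degrees for $F$ are $j+1$ and $j$ for some $j$. Neither $t^{-j-1}s$ nor $t^{-j}s'$ vanishes on $\X_0$, so $\ord_{\X_0}z=1$, as required.
\end{proof}

\begin{lemma}\label{lem:convex}
If $\EE[u]=0$ and $Q$ is not admissible, then $\delta_Q>0$.
\end{lemma}

\begin{proof}
As $\gamma_P$ is convex, $c_P\geq\gamma_P(0)=1-1/\mu_P\geq0$. Hence $\sum_{P\neq Q}c_P\geq\frac12+\frac12=1$. On the other hand $\sum_Pc_P=2-\EE[h]<2$, so $c_Q<1$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
Let $X$ be a non-toric Fano $T$-variety of complexity one and let $\xi\in N_\RR$. The following are equivalent.
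\begin{enumerate}
\item The pair $(X,\xi)$ is $T$-equivariantly K-stable.
\item $\EE[u]=0$, and $\delta_Q>0$ for every admissible $Q$.
\item $\EE[u]=0$, and $\delta_Q>0$ for every $Q\in\PP^1$.
\end{enumerate}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ hold without the assumption that $X$ is non-toric.
\end{theorem}

\begin{proof}
Assume (1). Proposition~\ref{prop:df}, applied to products, gives $\langle\EE[u],v\rangle\leq0$ for all $v\in N$, so $\EE[u]=0$. For admissible $Q$, the configuration of Lemma~\ref{lem:exist} has a toric special fiber and so is not a product. Its invariant $C\delta_Q/2$ is thus positive, which proves (2).

Lemma~\ref{lem:convex} shows that (2) implies (3). If (3) holds, then by Proposition~\ref{prop:df} either $m=0$ and $\X$ is a product with $\DF_\xi(\X)=0$, or $m>0$ and $\DF_\xi(\X)>0$.
\end{proof}

All points with $\gamma_Q=0$ have the same $\delta_Q$, so there are only finitely many conditions.

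\begin{remark}
For $\xi=0$, the equivalence of (1) and (2) is the barycenter criterion \cite[Theorem~4.12]{IS}. Indeed, choose a canonical divisor $\sum\kappa_PP$ on $\PP^1$. By \eqref{eq:sections}, the divisorial polytope of $-K_X$ is given on $\Box$ by $\Psi_P=-\kappa_P-\gamma_P$. Thus $\Psi_P(0)\notin\ZZ$ exactly when $\mu_P>1$. The normalized polytope attached to $Q$ in \cite{IS} becomes
\[\Delta_Q^0=\Big\{(u,y)\in\Box\times\RR\ \Big|\ -1+\sum_{P\neq Q}\gamma_P(u)\leq y\leq1-\gamma_Q(u)\Big\}.\]
Its fiber over $u$ has length $h(u)$, so its barycenter is $b_Q=(\EE[u],\delta_Q/2)$. Hence (2) says that $b_Q\in\{0\}\times\RR_{>0}$ for all admissible $Q$.

We have made two tacit conventions explicit. The condition $\EE[u]=0$ is required even when no point is admissible. Also, toric varieties must be excluded: if $\CC^*$ acts on one factor of the K\"ahler--Einstein surface $\PP^1\times\PP^1$, then every $b_Q$ is zero.
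\end{remark}

\section{Further symmetries}\label{sec:sym}

Automorphisms normalizing $T$ act on the quotient $\PP^1$. The same computation therefore gives the existence criterion for solitons in \cite[\S5]{IS}.

\begin{corollary}\label{cor:soliton}
Let $X$ be smooth, and let $G\subset\Aut(X)$ be a reductive group containing $T$ as a normal subgroup. If $G$ fixes no admissible point of $\PP^1$, then $X$ carries a K\"ahler--Ricci soliton.
\end{corollary}

\begin{proof}
By \cite[Lemma~2.2]{TZ} there is a unique $\xi\in N_\RR$ with $\EE[u]=0$, and uniqueness makes it $G$-invariant. For a $G$-equivariant special test configuration, the valuation $\ord_{\X_0}$ is $G$-invariant. So either $m=0$, or $Q$ is fixed by $G$ and $\delta_Q>0$ by Lemma~\ref{lem:convex}. Now apply Proposition~\ref{prop:df} and Theorem~\ref{thm:ds}.
\end{proof}

The hypothesis holds if three points have $\mu_P>1$, if $G$ exchanges two such points, or if $G$ has no fixed point on $\PP^1$.

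\section{Applications to threefolds}\label{sec:threefolds}

\begin{theorem}\label{thm:threefolds}
The smooth quadric threefold and the Fano threefolds 2.24*, 2.29, 2.32, 3.10*, 3.19, 3.20, 4.4 and 4.7 carry K\"ahler--Einstein metrics.
\end{theorem}

By Theorem~\ref{thm:ds}, it suffices to check (2) or (3) of Theorem~\ref{thm:criterion} with $\xi=0$. We first read off the functions $\gamma_P$ from equations.

\subsection{The data}
The quadric and the threefolds 2.32 and 2.24* are, respectively,
\begin{align*}
V&=\{x_1y_1+x_2y_2+x_3^2=0\}\subset\PP^4,\\
W&=\{x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^2\times\PP^2,\\
W'&=\{x_1y_1^2+x_2y_2^2+x_3y_3^2=0\}\subset\PP^2\times\PP^2.
\end{align*}
A $2$-torus $T$ acts diagonally on each. The three monomials of the equation give the quotient map to a line in $\PP^2$. Let $P_i$ be the point of this line where the $i$th monomial vanishes. The locus where no coordinate vanishes is $(\PP^1\setminus\{P_1,P_2,P_3\})\times T$, so only coordinate divisors and exceptional divisors will matter.

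The other six threefolds are the blowups of $V$ and $W$ listed in Table~\ref{tab:data}; see \cite{MM}, and \cite{S14,CPS} for the starred members. Up to automorphisms, the centers are as follows.
\begin{itemize}
\item On $V$: the points $e_+$ and $e_-$ at which only $x_1$, respectively $y_1$, is non-zero; the conics $C_i=\{x_i=y_i=0\}$ for $i=1,2$; and the lines $L_+=\{x_1=x_2=x_3=0\}$ and $L_-=\{y_1=y_2=x_3=0\}$.
\item On $W$: the curves $\Gamma_+=\{x_1=x_2=y_3=0\}$ and $\Gamma_-=\{y_1=y_2=x_3=0\}$.
\end{itemize}

We may replace the $\chi^u$ by any multiplicative family of functions of weight $u$, even one defined only on a sublattice of finite index. This changes the $\gamma_P$ by linear forms with sum zero. It preserves $h$ and $\Box$, and it preserves the $c_P$ if $\EE[u]=0$. We use $\prod_i(x_i/y_i)^{u_i/2}$, where $u=(u_1,u_2)$ on $V$, and $u=(u_1,u_2,u_3)$ with $u_1+u_2+u_3=0$ on $W$.

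A coordinate vanishing on a center has order one along the exceptional divisor. The only exceptions are $y_1$ at $e_+$ and $x_1$ at $e_-$, which have order two. Naming exceptional divisors after their centers, we obtain
\[
\begin{array}{c|ccccccc}
D&x_i=0&y_i=0&x_3=0\text{ on }V&C_i&L_\pm&e_\pm&\Gamma_\pm\\ \hline
Q_D&P_i&P_i&P_3&P_i&P_3&&\\
m_D&1&1&2&2&1&0&0\\
\langle u,v_D\rangle&\frac{u_i}2&-\frac{u_i}2&0&0&\pm\frac{u_1+u_2}2&\mp u_1&\mp u_3
\end{array}
\]
where $i\leq2$ on $V$. The last two kinds of divisor are horizontal because $x_2y_2/x_3^2$, respectively $x_1y_1/(x_2y_2)$, is non-constant on them. The resulting functions $g_i=2\gamma_{P_i}$ are shown in Table~\ref{tab:data}. All other $\gamma_P$ vanish.

\begin{table}[ht]
\centering\small
\begin{tabular}{llcccc}
\toprule
$X$&centers&$g_1$&$g_2$&$g_3$&horizontal bound\\
\midrule
$V$&&$|u_1|$&$|u_2|$&$1$&\\
3.19&$e_\pm$&$|u_1|$&$|u_2|$&$1$&$|u_1|\leq1$\\
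2.29&$C_2$&$|u_1|$&$|u_2|\vee1$&$1$&\\
4.4&$e_\pm$, then $C_2$&$|u_1|$&$|u_2|\vee1$&$1$&$|u_1|\leq1$\\
3.10*&$C_1,C_2$&$|u_1|\vee1$&$|u_2|\vee1$&$1$&\\
3.20&$L_\pm$&$|u_1|$&$|u_2|$&$|u_1+u_2|\vee1$&\\
2.32&&$|u_1|$&$|u_2|$&$|u_3|$&\\
4.7&$\Gamma_\pm$&$|u_1|$&$|u_2|$&$|u_3|$&$|u_3|\leq1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The threefolds $V$, $W$ and their blowups. Here $a\vee b=\max(a,b)$.}
\label{tab:data}
\end{table}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
All data in Table~\ref{tab:data} are even in $u$, so $\EE[u]=0$. On $W'$, the cyclic permutation of the indices acts on $M_\RR$ as a rotation of order three and fixes $\EE[u]$, so again $\EE[u]=0$.

For 2.24* and 3.10* we have $\mu_{P_i}=2$ for $i=1,2,3$; on $W'$ this is due to the divisors $y_i=0$. No point is admissible, and we are done.

In the remaining cases we must show that the positive numbers $a_i=\EE[g_i]$ satisfy the strict triangle inequalities. The density is proportional to $4-g_1-g_2-g_3$.

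\emph{2.32 and 4.7.} Since $u_1+u_2+u_3=0$, the $g_i$ satisfy the triangle inequalities pointwise. Each inequality is strict on a non-empty open subset of $\Box$.

\emph{The quadric and 3.19.} Put $p=|u_1|$ and $q=|u_2|$. For fixed $p$, the density $3-p-q$ on $0\leq q\leq3-p$ gives $q$ the mean $1-p/3$. Hence $a_2=1-a_1/3<1$. Also $a_1<1$, because $a_1=a_2$ on the quadric and $p\leq1$ on 3.19. So the longest side is $a_3=1$, and $a_1+a_2=1+2a_1/3>1$.

\emph{2.29 and 4.4.} With the same $p$ and $q$, the density is $3-p-(q\vee1)$. Thus $a_1<2$ and $a_2\geq a_3=1$, and only $a_2-1<a_1$ needs proof. Integrate against the density in the quadrant $p,q\geq0$. The integral of $g_2-1$ is at most
\[\int_0^2\!\int_1^{3-p}(q-1)(3-p-q)\,dq\,dp=\int_0^2\frac{(2-p)^3}{6}\,dp=\frac23.\]
The integral of $g_1$ is strictly larger, since the unit square alone contributes $\int_0^1p(2-p)\,dp=2/3$.

\emph{3.20.} Here $a_1=a_2$, so only $\EE[g_1+g_2-g_3]>0$ needs proof. Now put $p=|u_1+u_2|$ and $q=|u_1-u_2|$, so that $g_1+g_2=p\vee q$ and $g_3=p\vee1$. Where $p\geq1$, the integrand is non-negative. The function $f(q)=(q-1)(3-q)$ is strictly increasing on $[0,1]$, so each slice with $0<p<1$ contributes
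\[\int_0^3f(p\vee q)\,dq>\int_0^3f(q)\,dq=0.\qedhere\]
\end{proof}

\begin{remark}
The solitons on 3.21 and 4.5 found in \cite{IS} follow from Corollary~\ref{cor:soliton}, by the involution used there. On $\PP^1\times\PP^2$, consider the diagonal $2$-torus with quotient map $(x_1y_1^2:x_2y_2^2)$. Blowing up $\{y_3=x_1y_1^2-x_2y_2^2=0\}$ gives 3.21, and blowing up $\{y_1=y_2=0\}$ as well gives 4.5. Exchanging the indices $1$ and $2$ preserves both curves and exchanges two points with $\mu_P\geq2$. The solitons are non-trivial because the Futaki characters are non-zero \cite[Theorem~1.1]{S14}. A member of the family 3.8 is also listed in \cite{IS}. We omit it because, by \cite{CPS}, no smooth member of that family has an effective $2$-torus action.
\end{remark}

\end{document}
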